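\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setup}[theorem]{}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{difficulty}[theorem]{The difficulty}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\divi}{\operatorname{div}}
\newcommand{\ratmap}{\dashrightarrow}

\begin{document}

\title{Polarized endomorphisms and birational contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

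\begin{abstract}
We give a short proof of D.-Q. Zhang's theorem that a power of a polarized
endomorphism descends to polarized endomorphisms along a minimal model
program. The proof works in every dimension and does not follow the steps of
the program. It treats an arbitrary birational contraction of $\Q$-factorial
varieties at once, by showing that a divisor returns to its Mori chamber under
iterated pullback.
\end{abstract}

\subjclass[2020]{14E30, 14E20, 32H50}
\keywords{polarized endomorphism, birational contraction, minimal model program}
\maketitle

\section{Introduction}

Our varieties are normal, projective and defined over $\C$, and our
endomorphisms are surjective. Given an integer $q>1$, an endomorphism
$f:X\to X$ is called {\it $q$-polarized} if $f^*H\sim qH$ for an ample Cartier
divisor $H$. Its degree is then $q^{\dim X}$. The basic examples are the power
maps of toric varieties and the multiplication maps of abelian varieties.

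In \cite[Theorems 1.1 and 3.2]{Z}, D.-Q. Zhang proved that in dimensions three
and four a power of such an $f$ can be carried through the minimal model
program (MMP). This was extended to all dimensions by Meng and Zhang
\cite[Theorem 1.8 and \S 6]{MZ1}, and then to int-amplified endomorphisms in
\cite{M1} and \cite{MZ2}. Our purpose is to give a simpler proof of Zhang's
theorem. In the statement below, his restrictions $\dim X\in\{3,4\}$ and
$\dim Y\le 2$ are dropped.

\begin{theorem}\label{ThA}
Let $f$ be a $q$-polarized endomorphism of a $\Q$-factorial log terminal
variety $X$, and let $X=X_0\ratmap X_1\ratmap\cdots\ratmap X_r$ be a sequence
of divisorial contractions and flips. Then there is an $s>0$ for which we have:
\begin{itemize}
\item[(1)] For each $0\le i\le r$, the rational self-map $g_i$ of $X_i$ induced
by $f^s$ is a morphism, and it is $q^s$-polarized.
\item[(2)] For every extremal contraction $\pi:X_r\to Y$ there is a
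$q^s$-polarized endomorphism $h$ of $Y$ with $\pi\circ g_r=h\circ\pi$. In
particular $\deg h=q^{s\dim Y}$.
\item[(3)] The eigenvalues of $g_i^*$ on $N^1(X_i)$ and of $h^*$ on $N^1(Y)$
have modulus $q^s$.
\item[(4)] Let $i<r$, and let $X_i\to Z_i$ be the divisorial or flipping
contraction of the $i$-th step. Then $g_i^{-1}(S)=S$ for every irreducible
component $S$ of its exceptional locus.
\end{itemize}
\end{theorem}

We deduce this from the next theorem, in which the canonical divisor plays no
role. A {\it birational contraction} is a birational map whose inverse
contracts no divisor. A {\it fibre space} is a morphism $\pi:X\to Y$, possibly
birational, with $\pi_*\OO_X=\OO_Y$.

\begin{theorem}\label{ThB}
Let $f$ be a $q$-polarized endomorphism of a variety $X$. Then we have:
\begin{itemize}
\item[(1)] Let $\varphi:X\ratmap W$ be a birational contraction, with $X$ and
$W$ both $\Q$-factorial. Then for some $k>0$ the map
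$\varphi\circ f^k\circ\varphi^{-1}$ is a $q^k$-polarized endomorphism of $W$.
\item[(2)] There is an $s>0$ such that, for every fibre space $\pi:X\to Y$ with
Picard number $\rho(Y)=\rho(X)-1$, the map $f^s$ descends to a $q^s$-polarized
endomorphism of $Y$.
\end{itemize}
\end{theorem}

In (1), $\varphi$ need not factor into extremal steps. To our knowledge the
statement is new in this generality. Part (2) can also be obtained from
\cite[Theorem 1.1]{MZ2} and \cite[Theorem 1.3]{MZ1}.

We recover the description of the building blocks for threefolds given in
\cite[Theorem 1.2(1) and Remark 1.5]{Z}.

\begin{corollary}\label{Cor}
Let $f$ be a $q$-polarized endomorphism of a rationally connected
$\Q$-factorial terminal threefold $X$. Then a power $f^s$ descends to polarized
endomorphisms along a chain of flips and extremal contractions leading from $X$
to a point. The last variety before the point is a $\Q$-Fano threefold, a
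Gorenstein log del Pezzo surface or $\PP^1$. Moreover $(f^s)^*=q^s\id$ on
$N^1(X)$.
\end{corollary}

\begin{difficulty}
The proofs in \cite{Z} and \cite{MZ1} go through the MMP one step at a time,
and have three things to show.

First, the extremal ray is periodic. For this one proves that its exceptional
locus has a finite orbit, by an induction on codimension involving the
ramification divisor (\cite[Lemma 2.10]{Z}, \cite[Lemma 6.1]{MZ1}), and then
studies the ray on that locus. Rays of fibre type are treated in the appendix to
\cite{Z} by Fujimoto and Nakayama. Second, the map is still a morphism after a
flip (\cite[Lemma 3.6]{Z}). Third, it is still polarized. For this, \cite{Z}
uses intersection sheaves and Nakayama's work on endomorphisms of normal
surfaces. The proof in \cite{MZ1} uses extremal faces of cones, Brouwer's fixed
point theorem and \cite[Lemma 2.3]{NZ}.

Here everything comes from one fact: $f$ is $q$-polarized exactly when $f^*/q$
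preserves a norm on $N^1(X)$. An isometry brings every point back close to
itself. The divisors whose section ring defines $W$ contain an open cone, so
this cone contains both $D$ and $(f^k)^*D$ for some $k>0$. Pulling back sections
then gives the morphism $W\to W$ directly. It is polarized because an invariant
norm passes to quotients. Thus we need no orbits of subvarieties, no
ramification divisor, no separate argument for flips and no induction along the
MMP.
\end{difficulty}

\begin{remark}
Several ingredients come from earlier work.

(1) The numerical part of Lemma \ref{norm} is a form of
\cite[Proposition 2.9]{MZ1}, where averages of iterates also appear. The passage
from numerical to linear equivalence is due to Nakayama and Zhang
\cite[Lemma 2.3]{NZ}; see also \cite[\S 5]{CMZ}, which uses the Albanese
morphism. We give short direct proofs of both.

(2) Recurrence was used by Meng \cite[Lemma 4.1]{M2}, in his study of
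quasi-amplified endomorphisms, to show that an isolated extremal ray of a cone
with an interior eigenvector is periodic. This is the closest earlier argument.
Together with the discreteness of $K$-negative rays it would settle the first
of the three points above, one ray at a time, and leave the other two. What we
add is to apply recurrence to an open cone of divisors and to combine it with
section rings, so that the individual rays and flips are not needed.

(3) That open cone is the interior of a Mori chamber in the sense of Hu and Keel
\cite{HK}. The behaviour of section rings under finite morphisms
(Lemma \ref{integral}) is classical; compare \cite{O}.
\end{remark}

\begin{remark}
The method needs an invariant norm, so it does not reach the int-amplified case
of \cite{M1} and \cite{MZ2}. We do not revisit the results of \cite{Z} on
rationality, or on the finiteness of extremal rays and of rigid divisors.
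\end{remark}

\section{Preliminary results}

\begin{setup}\label{conv}
{\bf Conventions}
\end{setup}

We write $N^1(X)$ for the real vector space of Cartier divisors modulo numerical
equivalence $\equiv$, and $\rho(X)$ for its dimension. A divisor and its class
are denoted by the same letter. Curves are irreducible but may be singular.
Extremal contractions and flips are $K$-negative.

Pullback by a surjective morphism is injective on $N^1$. So for an endomorphism
$f$ every ample class lies in the image of $f^*$, and hence $f$ is finite.

In \cite{Z} one asks that $f^*H\sim_{\Q}qH$ and $\deg f=q^{\dim X}>1$. Such a $q$
is a rational algebraic integer, so it is an integer. Replacing $H$ by a
multiple, we see that the two definitions agree. The identity of a point counts
as $q$-polarized for every $q$.

We use the following textbook facts.

\begin{itemize}
\item[(F1)] The ample cone is the interior of the closed convex cone $\Nef(X)$
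(Kleiman; see \cite[Theorem 1.18]{KM}).

\item[(F2)] Let $p$ be a birational morphism. A $p$-exceptional $\Q$-Cartier
divisor which has degree zero on all curves contracted by $p$ is zero
(the negativity lemma, \cite[Lemma 3.39]{KM}).

\item[(F3)] Let $\pi:X\to Y$ be a fibre space. A morphism $X\to Z$ which
contracts all curves contracted by $\pi$ factors through $\pi$
(\cite[Proposition 1.14]{D}).

\item[(F4)] A numerically trivial Cartier divisor has a positive multiple in
$\Pic^0(X)$. The Albanese morphism $a:X\to\Alb(X)$, normalized so that
$0\in a(X)$, is universal for morphisms to abelian varieties. Its image
generates $\Alb(X)$, and $a^*$ identifies the dual of $\Alb(X)$ with
$\Pic^0(X)$ (\cite[Theorem 9.6.3 and Remark 9.5.25]{K}).

\item[(F5)] Divisorial contractions and flips are birational contractions, and
they preserve the class of $\Q$-factorial log terminal varieties. On such a
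variety, an extremal contraction is a fibre space which lowers $\rho$ by one,
and a flip preserves $\rho$ (\cite[3.17, 3.36, 3.37, 3.42, 3.43]{KM}).
\end{itemize}

\begin{lemma}\label{norm}
Let $f$ be an endomorphism of $X$, let $q>1$ be an integer, and put
$T:=f^*/q$ on $N^1(X)$. Then we have:
\begin{itemize}
\item[(1)] $f$ is $q$-polarized if and only if $T$ preserves some norm on
$N^1(X)$.
\item[(2)] In that case, for every $x\in N^1(X)$ and every open set $U\ni x$
there is a $k>0$ with $T^kx\in U$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\dim X>0$.

(1) Suppose that $f^*H\sim qH$ with $H$ ample. Put
$$\|x\|:=\sup_C\frac{|x\cdot C|}{H\cdot C},$$
where $C$ runs over the curves on $X$. This is finite because $tH\pm x$ are
ample for large $t$, and it is a norm. Since $TH=H$, the projection formula
gives
$$\frac{Tx\cdot C}{H\cdot C}=\frac{Tx\cdot C}{TH\cdot C}
=\frac{x\cdot f(C)}{H\cdot f(C)}.$$
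Every curve is of the form $f(C)$, so $\|Tx\|=\|x\|$.

Conversely, suppose that $T$ preserves a norm. Take an ample class $A$, and
$\varepsilon>0$ such that the $\varepsilon$-ball about $A$ lies in $\Nef(X)$.
The isometry $T$ sends nef classes to nef classes. So $\Nef(X)$ contains the
$\varepsilon$-ball about each $T^jA$, and by convexity also the
$\varepsilon$-ball about each
$$A_m:=\frac1m\,(A+TA+\cdots+T^{m-1}A).$$
We have $\|A_m\|\le\|A\|$ and $\|TA_m-A_m\|\le 2\|A\|/m$. Hence the $A_m$ have
a limit point, which is fixed by $T$ and is ample by (F1). The subspace
$\ker(T-\id)$ is defined over $\Q$ and meets the open ample cone, so it contains
the class of an ample Cartier divisor $L$. Replacing $L$ by a multiple, we get
$f^*L-qL\in\Pic^0(X)$ by (F4).

It remains to see that $f^*-q$ is surjective on $\Pic^0(X)$. Indeed, we can then
write $f^*L-qL\sim f^*P-qP$ with $P\in\Pic^0(X)$, and the ample divisor $L-P$
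polarizes $f$.

Write $a\circ f=u\circ a+c$, where $u$ is a group endomorphism of $\Alb(X)$ and
$c$ is a constant. Let $Q$ be the abelian variety $\Alb(X)/(u-q)\Alb(X)$, and
let $b:X\to Q$ be the induced morphism. Then $b\circ f$ and $qb$ differ by a
constant. On $N^1(Q)$, translations act trivially and multiplication by $q$ acts
as $q^2$. So $T(b^*M)=q\,b^*M$ for an ample class $M$ on $Q$. As $T$ is an
isometry and $q>1$, we get $b^*M=0$. Thus $b$ is constant, and $Q=0$ by (F4).
Therefore $u-q$ is an isogeny. So is its dual, which is $f^*-q$ on $\Pic^0(X)$.

(2) Let $U$ contain the $\varepsilon$-ball about $x$. The sequence $T^jx$ is
bounded, so $\|T^jx-T^ix\|<\varepsilon$ for some $j>i$. Then
$\|T^{j-i}x-x\|<\varepsilon$.
\end{proof}

\begin{setup}
{\bf Section rings}
\end{setup}

Let $K$ be the function field of $X$. For a $\Q$-divisor $D$ on $X$, put
$$R_m(X,D):=\{u\in K^\times\mid \divi_X(u)+mD\ge0\}\cup\{0\},\qquad
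R(X,D):=\bigoplus_{m\ge0}R_m(X,D).$$
If $D$ is an ample Cartier divisor, then $\Proj R(X,D)=X$.

\begin{lemma}\label{integral}
Let $F$ be an endomorphism of $X$ and $D$ a Cartier divisor. Then the graded
homomorphism $F^*:R(X,D)\to R(X,F^*D)$ induces an everywhere defined morphism
$$\Proj R(X,F^*D)\longrightarrow\Proj R(X,D).$$
\end{lemma}

\begin{proof}
Let $u\in R_m(X,F^*D)$ with $m>0$, and let
\begin{equation}\label{minpoly}
u^d+F^*(c_1)u^{d-1}+\cdots+F^*(c_d)=0\qquad(c_j\in K)
\end{equation}
be its minimal equation over the subfield $F^*K$. Suppose that $D=\divi(v)$ on
an affine open set $X^\circ$. Then $uF^*(v)^m$ is regular on $F^{-1}(X^\circ)$.
Since $F$ is finite, it is integral over the normal ring $F^*\OO(X^\circ)$. So
the coefficients $F^*(c_jv^{jm})$ of its minimal equation lie in that ring.
Letting $X^\circ$ vary, we get $c_j\in R_{jm}(X,D)$.

By \eqref{minpoly}, a homogeneous prime ideal of $R(X,F^*D)$ which contains the
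image of $R(X,D)_{>0}$ contains all of $R(X,F^*D)_{>0}$. This says that the
induced map is defined at every point of $\Proj R(X,F^*D)$.
\end{proof}

\begin{setup}\label{bir}
{\bf Birational contractions}
\end{setup}

Let $\varphi:X\ratmap W$ be a birational contraction of $\Q$-factorial
varieties. We use $\varphi$ to identify both function fields with $K$. The prime
divisors of $X$ are then the strict transforms of those of $W$, together with
finitely many exceptional ones $E_1,\dots,E_l$ (possibly $l=0$). The pushforward
$\varphi_*$ of divisors deletes the $E_i$.

Let $p:V\to X$ and $p':V\to W$ be the projections from the normalized graph of
$\varphi$. Then $\varphi_*=p'_*p^*$. For a $\Q$-divisor $B$ on $W$ put
$\varphi^*B:=p_*p'^*B$, so that $\varphi_*\varphi^*B=B$. Every $\Q$-divisor $D$ on
$X$ can therefore be written uniquely as
\begin{equation}\label{decomp}
D=\varphi^*\varphi_*D+\sum_{i=1}^l e_i(D)E_i,\qquad e_i(D)\in\Q.
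\end{equation}

\begin{lemma}\label{chamber}
In the situation of $\ref{bir}$, we have:
\begin{itemize}
\item[(1)] $\varphi_*$ and the $e_i$ induce a linear surjection
$\varphi_*:N^1(X)\to N^1(W)$ and linear forms $e_i:N^1(X)\to\R$.
\item[(2)] If $e_i(D)\ge0$ for all $i$, then $R(X,D)=R(W,\varphi_*D)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $D\equiv0$, then (F2), applied to $p'$, gives $p^*D=p'^*\varphi_*D$. Hence
$\varphi_*D\equiv0$. Applying $p_*$ gives $D=\varphi^*\varphi_*D$, so all $e_i(D)$
vanish. Surjectivity follows from $\varphi_*\varphi^*B=B$.

(2) Both $\varphi_*$ and $\varphi^*$ preserve effectivity, and both send the
divisor of a function $u$ to the divisor of $u$. So $\divi_X(u)+mD\ge0$ implies
$\divi_W(u)+m\varphi_*D\ge0$. The latter implies
$\divi_X(u)+m\varphi^*\varphi_*D\ge0$, and hence the former, by \eqref{decomp}.
\end{proof}

\section{Proof of Theorems}

Throughout this section, $T:=f^*/q$ acts on $N^1(X)$. We fix a $T$-invariant
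norm, using Lemma \ref{norm}.

\begin{setup}
{\bf Proof of Theorem \ref{ThB} (1)}
\end{setup}

By Lemma \ref{chamber} (1), the cone
$$U:=\{x\in N^1(X)\mid \varphi_*x\text{ is ample, and }e_i(x)>0
\text{ for all }i\}$$
is open. It contains $D:=\varphi^*A+\sum E_i$, where $A$ is any ample divisor on
$W$. By Lemma \ref{norm} (2) there is a $k>0$ such that $F:=f^k$ satisfies
$F^*D\in U$. Replace $D$ by a multiple, so that $D$ and the two ample divisors
$\varphi_*D$ and $\varphi_*F^*D$ are Cartier. Lemmas \ref{chamber} (2) and
\ref{integral} now give a morphism
$$g:\ W=\Proj R(X,F^*D)\longrightarrow\Proj R(X,D)=W.$$
By construction $g^*=F^*$ on $K$. So $g=\varphi\circ F\circ\varphi^{-1}$, and $g$
is surjective, hence finite.

To see that $g$ is polarized, we check that
\begin{equation}\label{equiv}
\varphi_*F^*G=g^*\varphi_*G\qquad\text{for every $\Q$-divisor $G$ on $X$.}
\end{equation}
Let $P$ be a prime divisor on $W$. Since $g$ is finite, $P':=g(P)$ is a prime
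divisor, and $\ord_P(g^*u)=e\ord_{P'}(u)$ for some $e>0$ and all
$u\in K^\times$. As $g^*=F^*$ on $K$, the map $F$ sends the strict transform of
$P$ onto that of $P'$, with the same index $e$. So on both sides of
\eqref{equiv} the coefficient of $P$ is $e$ times the coefficient of $P'$ in
$\varphi_*G$.

By \eqref{equiv}, $g^*/q^k$ is the map induced by the isometry $T^k$ on the
quotient $N^1(W)$ of $N^1(X)$. It therefore preserves the quotient norm, and $g$
is $q^k$-polarized by Lemma \ref{norm} (1). \qed

\begin{setup}
{\bf Proof of Theorem \ref{ThB} (2)}
\end{setup}

Choose $s>0$ such that $\zeta^s=1$ for every eigenvalue $\zeta$ of $T$ which is a
root of unity. Let $\pi:X\to Y$ be as in the statement. We may assume that
$\dim Y>0$. Since the fibre space $\pi$ is not an isomorphism, it contracts some
curve $C$. Hence, for an ample divisor $H$ on $X$,
\begin{equation}\label{split}
N^1(X)=\pi^*N^1(Y)\oplus\R H.
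\end{equation}

Let $A$ be an ample class on $Y$. By \eqref{split}, the classes $\pi^*A'+tH$ with
$A'$ ample and $t\in\R$ form an open neighbourhood of $\pi^*A$. So Lemma
\ref{norm} (2) gives a $k>0$ with $T^k\pi^*A=\pi^*A'+tH$ and $A'$ ample. The left
side is nef, so intersecting with $C$ gives $t\ge0$. The left side has degree
zero on a curve $C'$ with $f^k(C')=C$, so intersecting with $C'$ gives $t\le0$.
Thus
\begin{equation}\label{face}
T^k\pi^*A=\pi^*A'\qquad\text{with $A$ and $A'$ ample.}
\end{equation}

By \eqref{face}, $\pi\circ f^k$ and $\pi$ contract the same curves. So
$\pi\circ f^k=h\circ\pi$ for an endomorphism $h$ of $Y$, by (F3). The injection
$\pi^*$ identifies $h^*/q^k$ with the restriction of $T^k$ to $\pi^*N^1(Y)$. This
restriction is an isometry, so $h$ is $q^k$-polarized by Lemma \ref{norm} (1).

It remains to replace $k$ by $s$. Let $A_0$ be an ample divisor polarizing $h$.
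Then $\pi^*A_0$ is fixed by $T^k$, so it is a sum of complex eigenvectors of $T$
whose eigenvalues are roots of unity. Hence $T^s\pi^*A_0=\pi^*A_0$. This is
\eqref{face} with $k=s$ and $A=A'=A_0$, and the previous paragraph applies to
$f^s$. \qed

\begin{setup}
{\bf Proof of Theorem \ref{ThA}}
\end{setup}

Each assertion persists when $s$ is replaced by a multiple, so we may enlarge
$s$ in this way finitely many times. By (F5), each $X\ratmap X_i$ is a birational
contraction of $\Q$-factorial varieties, and each extremal contraction lowers
$\rho$ by one. So (1) follows from Theorem \ref{ThB} (1), and (2) follows from
Theorem \ref{ThB} (2) applied to $g_r$. The eigenvalues of an isometry have
modulus one, so (3) follows from Lemma \ref{norm} (1).

For (4), write $g:=g_i$ and $\sigma:X_i\to Z_i$. The exceptional locus $\Sigma$ of
$\sigma$ is the union of the curves contracted by $\sigma$. By Theorem
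\ref{ThB} (2) we may assume that $g$ descends to an endomorphism of $Z_i$. The
latter is finite, so $\sigma$ contracts a curve $C$ if and only if it contracts
$g(C)$.

Since $g$ is finite and $X_i$ is normal, the going-down theorem shows that, for
an irreducible closed set $S$, every irreducible component of $g^{-1}(S)$ maps
onto $S$. Applying this to curves, we get $g^{-1}(\Sigma)=\Sigma$. So $g$ maps
$\Sigma$ onto itself and permutes its irreducible components. After passing to a
power, $g$ maps each of them onto itself. Let $S$ be one of them. A component of
$g^{-1}(S)$ lies in some component $S'$ of $\Sigma$ and maps onto $S$. Then
$S\subseteq g(S')=S'$, so $S'=S$. Hence $g^{-1}(S)=S$. \qed

\begin{setup}
{\bf Proof of Corollary \ref{Cor}}
\end{setup}

As $X$ is uniruled, the MMP for terminal threefolds gives $X\ratmap X_r\to Y$,
where $X_r$ is terminal and $X_r\to Y$ is an extremal contraction with
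$\dim Y\le2$. The base $Y$ is rationally connected. If it is a point, then $X_r$
is $\Q$-Fano. If it is a curve, then it is $\PP^1$. If it is a surface, then it is
rational, and it has only Du Val singularities by \cite[Theorem 1.2.7]{MP}. The
MMP for such a surface ends with a Gorenstein log del Pezzo surface of Picard
number one, or with an extremal contraction onto $\PP^1$. Mapping the last
variety to a point completes the chain. By Theorem \ref{ThA} and repeated use of
Theorem \ref{ThB} (2), some $f^s$ descends to $q^s$-polarized endomorphisms of
all its members.

Pullback is multiplication by $q^s$ on $N^1$ of the point, and we go backwards
along the chain. The property passes through a contraction by \eqref{split},
with $H$ a polarizing divisor. It passes through a flip $\varphi$ because
$\varphi_*$ is then an isomorphism on $N^1$, by (F5) and Lemma \ref{chamber} (1),
and because the proof of \eqref{equiv} applies to any two endomorphisms
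conjugate under $\varphi$. So $(f^s)^*=q^s\id$ on $N^1(X)$. \qed

\begin{thebibliography}{99}

\bibitem{CMZ}
P. Cascini, S. Meng and D.-Q. Zhang,
Polarized endomorphisms of normal projective threefolds in arbitrary
characteristic, Math. Ann. {\bf 378} (2020); arXiv:1710.01903.

\bibitem{D}
O. Debarre, {\it Higher-dimensional algebraic geometry},
Universitext, Springer, 2001.

\bibitem{HK}
Y. Hu and S. Keel, Mori dream spaces and GIT,
Michigan Math. J. {\bf 48} (2000), 331--348.

\bibitem{K}
S. L. Kleiman, The Picard scheme, in: {\it Fundamental algebraic geometry},
Math. Surveys Monogr. {\bf 123}, Amer. Math. Soc., 2005.

\bibitem{KM}
J. Koll\'ar and S. Mori, {\it Birational geometry of algebraic varieties},
Cambridge Tracts in Math. {\bf 134}, Cambridge Univ. Press, 1998.

\bibitem{M1}
S. Meng, Building blocks of amplified endomorphisms of normal projective
varieties, Math. Z. {\bf 294} (2020); arXiv:1712.08995.

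\bibitem{M2}
S. Meng, On endomorphisms of projective varieties with numerically trivial
canonical divisors, arXiv:1901.07089.

\bibitem{MZ1}
S. Meng and D.-Q. Zhang, Building blocks of polarized endomorphisms of normal
projective varieties, Adv. Math. {\bf 325} (2018), 243--273; arXiv:1606.01345.

\bibitem{MZ2}
S. Meng and D.-Q. Zhang, Semi-group structure of all endomorphisms of a
projective variety admitting a polarized endomorphism,
Math. Res. Lett. {\bf 27} (2020); arXiv:1806.05828.

\bibitem{MP}
S. Mori and Y. Prokhorov, On $\Q$-conic bundles,
Publ. Res. Inst. Math. Sci. {\bf 44} (2008), 315--369.

\bibitem{NZ}
N. Nakayama and D.-Q. Zhang, Polarized endomorphisms of complex normal
varieties, Math. Ann. {\bf 346} (2010), 991--1018; arXiv:0908.1688.

\bibitem{O}
S. Okawa, On images of Mori dream spaces,
Math. Ann. {\bf 364} (2016), 1315--1342.

\bibitem{Z}
D.-Q. Zhang, Polarized endomorphisms of uniruled varieties (with an appendix by
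Y. Fujimoto and N. Nakayama), Compos. Math. {\bf 146} (2010), 145--168;
arXiv:0903.1256.

\end{thebibliography}

\end{document}
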